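\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\CP}{{\bf CP}^2}
\newcommand{\CPb}{\overline{\bf CP}{}^2}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diamd}{\ \ensuremath{\blacklozenge}}

\newtheorem{introthm}{Theorem}
\newtheorem{introquestion}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Knot surgery, finite covers, and double points of spheres\\ in closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

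\begin{abstract}
Kronheimer and Mrowka raised the problem of comparing the minimal genus of a homology class in a closed 4-manifold with the minimal number of positive double points of an immersed sphere in that class. We show that the second number can be finite and arbitrarily large while the first is one. Examples exist for every finitely presented fundamental group with a non-trivial finite quotient. There are examples homeomorphic to the Enriques surface in which the class also contains a locally flat embedded sphere. Further, the difference can be unbounded on the multiples of one class in one manifold. The smooth problem for simply connected manifolds is not settled here. For these we determine the possible numbers of double points of locally flat immersed spheres whose complements have abelian fundamental group.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

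A transverse double point of a surface in a 4-manifold can always be exchanged for a handle. Daemi and Scaduto \cite{DS} used the Chern--Simons filtration in singular instanton theory to show that the reverse exchange can be expensive in the 4-ball. The $n$-fold connected sum of the knot $7_4$ has slice genus $n$, while every immersed disk that it bounds has at least $6n/5$ positive double points. Gaps for the total number of double points were found by Juh\'asz--Zemke \cite{JZ} and Feller--Park \cite{FP}.

As explained in \cite[Remark 1.2]{DS}, that theorem is a relative version of a problem about closed 4-manifolds. The closed problem is the subject of this paper.

\subsection*{Genus and double points in a closed four-manifold}

Call a surface {\em normally immersed} if it is immersed and its only multiple points are transverse double points. Let $W$ be a smooth closed oriented 4-manifold and $\sigma\in H_2(W;\Z)$. Write $g(\sigma)$ for the least genus of a connected smoothly embedded surface in the class $\sigma$. Write $c^+(\sigma)$ for the least number of positive double points of a smooth normally immersed sphere in this class, with no restriction on the negative ones. Thus $c^+(\sigma)$ is finite exactly when $\sigma$ is {\em spherical}, meaning that it lies in the image of $\pi_2(W)$. The following problem is stated in \cite{DS}, where it is attributed to Kronheimer and Mrowka.

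\begin{introquestion}\label{q:closed}
How large can $c^+(\sigma)-g(\sigma)$ be?
\end{introquestion}

The question has content only for spherical classes. Its difficulty is that the adjunction inequalities for immersed spheres \cite{FS1,Kr} charge the same amount for a positive double point as the usual ones charge for a handle. The examples of \cite{DS} do not obviously help, since a sphere in a closed manifold need not stay near any given knot. Our main result is that $c^+$ is not bounded by any function of $g$.

\begin{introthm}\label{thm:main}
Let $G$ be a finitely presented group with a non-trivial finite quotient. For each $n\geqslant1$ there are a smooth closed oriented 4-manifold $W_n$ with $\pi_1(W_n)\cong G$ and a spherical class $\sigma_n\in H_2(W_n;\Z)$ such that
\[
 g(\sigma_n)=1,\qquad c^+(\sigma_n)\geqslant 2n.
\]
The pairs $(W_n,\sigma_n)$ are all homotopy equivalent.
\end{introthm}

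By the last assertion, equivariant intersection numbers cannot account for the growth of $c^+$. The next result shows that the phenomenon can be invisible in the topological category altogether, already with fundamental group $\Z/2$.

\begin{introthm}\label{thm:enriques}
For each $n\geqslant1$ there is a smooth 4-manifold homeomorphic to the Enriques surface, with a class $\sigma$ that is represented by a smoothly embedded torus and by a locally flat embedded sphere, and which satisfies $c^+(\sigma)\geqslant 2n$.
\end{introthm}

Here is the idea. We perform Fintushel--Stern knot surgery \cite{FS2} along a null-homologous torus $T$. A surface with handles can avoid $T$, and then its genus is unaffected. A sphere, however, lifts to every covering space. We arrange that in a suitable finite cover, the lift of {\em any} sphere in the given class has non-zero intersection number with some lift of $T$. Knot surgery makes such intersections costly.

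To state the resulting inequality, let $X$ be a closed symplectic 4-manifold with canonical class $\kappa_X$. Let $\mathbf T\subset X$ be a disjoint union of Lagrangian tori which is {\em admissible}, a condition on fundamental groups given in Definition \ref{def:adm}. Knot surgery along all components of $\mathbf T$ with a knot $K$ gives a manifold $X_K$ homotopy equivalent to $X$. We use this equivalence to identify the homology groups of the two manifolds and of their covers.

\begin{introthm}\label{thm:ineq}
Let $\widetilde X\to X$ be a finite connected cover with $b^+(\widetilde X)>1$. Suppose that the components $T_1,\dots,T_m$ of the preimage of $\mathbf T$ are all non-zero in $H_2(\widetilde X;\R)$. Let $K$ be a fibered knot of genus $n\geqslant 1$. Let $S\subset X_K$ be a normally immersed sphere with class $\sigma$ and $p$ positive double points, and let $A\in H_2(\widetilde X;\Z)$ be the class of a lift of $S$. Then
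\begin{equation}\label{eq:ineq}
 p\;\geqslant\;\frac12\bigl(\sigma\cdot\sigma+|\kappa_X\cdot\sigma|\bigr)+n\sum_{j=1}^m|A\cdot T_j|.
\end{equation}
\end{introthm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:general} provides $X$ with $\pi_1(X)\cong G$, an admissible torus $T$, a cover as in Theorem \ref{thm:ineq}, and a torus disjoint from $T$ whose class $\sigma$ is spherical and has square $-1$. It also shows that $\sum_j|A\cdot T_j|\geqslant2$ for every $A$ projecting to $\sigma$. Let $K$ be the $(2,2n+1)$ torus knot and set $(W_n,\sigma_n)=(X_K,\sigma)$. The number $\kappa_X\cdot\sigma$ is odd, so \eqref{eq:ineq} gives $c^+(\sigma_n)\geqslant 2n$. In particular $g(\sigma_n)\neq0$. The torus representing $\sigma$ survives the surgery, so $g(\sigma_n)=1$.
\end{proof}

\begin{remark}
The ingredients have been used before for other purposes. Seiberg--Witten invariants of covers distinguish smooth structures in \cite{FS3}, and free involutions on manifolds obtained by surgery are central in \cite{LLP,SS}. Surfaces in universal covers are used in \cite{DHHRS}. Varying a canonical class by reorienting the tori in a symplectic sum is an idea from \cite{MT,Sm}. Our manifolds with prescribed fundamental group are a variant of Gompf's \cite{Go}. Lower bounds of a different kind for the total number of double points in closed manifolds are given in \cite{Sch}.\diamd
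\end{remark}

\subsection*{Multiples of a fixed class}

One source of interest in Question \ref{q:closed}, mentioned in \cite{DS}, is the Caporaso--Harris--Mazur conjecture on curves in a quintic surface. There the manifold is fixed and the degree of the curve grows. The gap can grow in this regime as well.

\begin{introthm}\label{thm:multiples}
For each $N\geqslant 1$ there are a smooth closed oriented 4-manifold $W$, with free fundamental group of rank two, and a spherical class $\sigma$ such that
\[
 c^+(d\sigma)\geqslant N\,g(d\sigma)+d\qquad\text{for all }d\geqslant1.
\]
\end{introthm}

\subsection*{The simply connected case}

The quintic is simply connected, and our method says nothing about simply connected manifolds. We do not settle this case of Question \ref{q:closed} in the smooth category. We can, however, treat its topological counterpart.

Call a surface {\em simple} if its complement has abelian fundamental group. Define $g_{\rm top}$ and $c^+_{\rm top}$ as above, using locally flat embeddings and immersions which need not be simple.

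\begin{introthm}\label{thm:top}
Let $W$ be a closed oriented simply connected topological 4-manifold. Let $\sigma=d\sigma_0$ with $\sigma_0$ primitive and $d\geqslant1$, and put $\nu=\lfloor d^2/4\rfloor\,\sigma_0\cdot\sigma_0$. Let $p,q\geqslant0$ be integers, not both zero. Then $\sigma$ is represented by a simple, locally flat, normally immersed sphere with $p$ positive and $q$ negative double points if and only if
\begin{equation}\label{eq:top}
 -b^-(W)-q\;\leqslant\;\nu\;\leqslant\;b^+(W)+p.
\end{equation}
If $d$ is $1$, even, or a prime power, then $c^+_{\rm top}(\sigma)=\max\{0,\nu-b^+(W)\}\leqslant g_{\rm top}(\sigma)$.
\end{introthm}

\noindent This extends to immersions the theorem of Lee--Wilczy\'nski \cite{LW1,LW2} and Hambleton--Kreck \cite{HK1} on embedded spheres, which the proof uses. The new step trades a $\CP$ summand for a double point. It is a closed analogue of the equality of the algebraic untwisting and unknotting numbers \cite{In}, which rests on \cite{BF}.

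\subsection*{Outline}

Section \ref{sec:prelim} collects facts about the adjunction inequality and knot surgery. In Section \ref{sec:examples} we construct the examples and deduce Theorem \ref{thm:multiples} from Theorem \ref{thm:ineq}. Section \ref{sec:ineq} proves Theorem \ref{thm:ineq} and is independent of Section \ref{sec:examples}. Section \ref{sec:top} concerns locally flat spheres and proves Theorems \ref{thm:enriques} and \ref{thm:top}.

\subsection*{Conventions}

Manifolds and surfaces are oriented, apart from one Klein bottle, and are smooth except in Section \ref{sec:top}. Homology has integer coefficients unless others are indicated. A surface, its homology class and the Poincar\'e dual class share one symbol. We write $\sign$ for the signature and $S^1=\R/\Z$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The adjunction inequality in a cover}

Gauge theory enters only through the following standard statement.

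\begin{theorem}\label{thm:adj}
Let $Z$ be a closed symplectic 4-manifold with $b^+(Z)>1$ and canonical class $\kappa$. Let $E_1,\dots,E_k$ be the exceptional classes of $Z\#k\CPb$. Every connected embedded surface $\Sigma\subset Z\#k\CPb$ of genus $g\geqslant1$ satisfies, for all choices of signs,
\[
 \Sigma\cdot\Sigma+(\pm\kappa\pm E_1\pm\dots\pm E_k)\cdot\Sigma\;\leqslant\;2g-2.
\]
\end{theorem}

\noindent Indeed, the classes in parentheses are Seiberg--Witten basic classes by \cite{Ta1} and the blow-up formula \cite{FS1}. The blow-up is symplectic and so has simple type \cite{Ta2}. The inequality is then due to \cite{KM,MST} if $\Sigma\cdot\Sigma\geqslant0$, and to \cite{OS} if $\Sigma\cdot\Sigma<0$.

\begin{lemma}\label{lem:lift}
Let $Z$ and $\kappa$ be as in Theorem \ref{thm:adj}, and let $Z\to W$ be an orientation-preserving finite covering. Let $S\subset W$ be a normally immersed sphere with $p$ positive double points, and let $A\in H_2(Z)$ be the class of a lift. Then
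\[
 2p\geqslant S\cdot S+|\kappa\cdot A|.
\]
\end{lemma}

The symplectic form is not assumed to descend to $W$.

\begin{proof}
Suppose $S$ has $q$ negative double points. The lift is a normally immersed sphere with $p_0\leqslant p$ positive and $q_0\leqslant q$ negative double points. It has the same normal bundle as $S$, so $A\cdot A-2(p_0-q_0)=S\cdot S-2(p-q)$. Hence
\begin{equation}\label{eq:down}
 2(p-p_0)\geqslant S\cdot S-A\cdot A.
\end{equation}
Blow up $Z$ at all double points of the lift. The proper transform is an embedded sphere in the class $A-2E_1-\dots-2E_{p_0}$, where these $E_i$ come from the positive double points. Add a trivial handle and apply Theorem \ref{thm:adj} with $g=1$. This gives $A\cdot A-4p_0+|\kappa\cdot A|+2p_0\leqslant0$, that is, $2p_0\geqslant A\cdot A+|\kappa\cdot A|$. Now add \eqref{eq:down}.
\end{proof}

\subsection{Knot surgery}

\begin{definition}\label{def:adm}
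Let $\mathbf T$ be a finite disjoint union of Lagrangian tori in a closed connected symplectic 4-manifold $X$. Identify a tubular neighborhood $\nu T$ of each component $T$ with $S^1\times S^1\times D^2$. With these identifications, $\mathbf T$ is {\em admissible} if for each component:
\begin{itemize}
\item[(i)] the map $\pi_1(T)\to\pi_1(X)$ is trivial;
\item[(ii)] the circle ${\rm pt}\times S^1\times{\rm pt}\subset\partial\nu T$ is null-homotopic in $X\setminus\mathbf T$.\diamd
\end{itemize}
\end{definition}

Let $E_K$ be the exterior of a knot $K\subset S^3$. Identify $\partial E_K$ with $S^1\times\partial D^2$ so that the meridian is $S^1\times{\rm pt}$ and the longitude is ${\rm pt}\times\partial D^2$. Define $X_K$ by replacing each $\nu T=S^1\times(S^1\times D^2)$ with $S^1\times E_K$. The boundary identification extends to a map $E_K\to S^1\times D^2$ which is an isomorphism on homology. These maps, together with the identity on $X^\circ=X\setminus{\rm int}\,\nu\mathbf T$, define a degree one map $f:X_K\to X$.

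\begin{lemma}\label{lem:htpy}
If $\mathbf T$ is admissible, then $f$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
The meridian normally generates $\pi_1(E_K)$, and it dies in $\pi_1(X^\circ)$ by (ii). By van Kampen's theorem, $\pi_1(X_K)$ is therefore the quotient of $\pi_1(X^\circ)$ by the longitudes of the copies of $K$. These are the normal circles of $\mathbf T$, so $f$ is an isomorphism on $\pi_1$. By (i), the preimage of each $\nu T$ in the universal cover is a disjoint union of copies of $\nu T$. The Mayer--Vietoris sequence now shows that $f$ induces an isomorphism on the homology of universal covers, and Whitehead's theorem applies.
\end{proof}

For the same reason, the cover of $X_K$ corresponding to any cover $\widetilde X$ of $X$ is obtained from $\widetilde X$ by knot surgery along all lifts of the components of $\mathbf T$. We denote it by $\widetilde X_K$.

\section{Constructions of examples}\label{sec:examples}

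We begin with the Enriques surface, where the mechanism is easiest to see.

\subsection{The Enriques surface}\label{subsec:enriques}

Give $T^4=\R^4/\Z^4$ the complex coordinates $z=x_1+ix_2$ and $w=x_3+ix_4$. Let $\widetilde X$ be the Kummer $K3$ surface, the minimal resolution of $T^4/\pm1$. The involution
\[
 \iota(z,w)=(\tfrac12-z,\;w+\tfrac12)
\]
commutes with $-1$, and neither $\iota$ nor $-\iota$ has a fixed point in $T^4$. So $\iota$ induces a free holomorphic involution of $\widetilde X$. The quotient $X$ is an Enriques surface, and we write $\pi:\widetilde X\to X$ for the projection. Choose a symplectic form on $X$ that agrees with $dx_1\wedge dx_2+dx_3\wedge dx_4$ outside small neighborhoods of the exceptional curves. Since $H_2(\Z/2)=0$, every class in $H_2(X)$ is spherical.

The tori
\[
 \widetilde\Sigma=\{x_1=\tfrac14,\ x_2=0\},\qquad T_u=\{x_1=u,\ x_4=\tfrac14\}\quad(\tfrac18\leqslant u\leqslant\tfrac38)
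\]
of $T^4$ embed in $\widetilde X$, and the $T_u$ are parallel Lagrangian tori. The involution acts on $\widetilde\Sigma$ by a translation, so its quotient is a torus $\Sigma\subset X$ of square zero. Also $\iota T_u=T_{1/2-u}$. Let $T\subset X$ be the common image of $T_{1/8}$ and $T_{3/8}$. It is disjoint from $\Sigma$. Finally, $\iota$ preserves $T_{1/4}$ and reverses its orientation, so the image of $T_{1/4}$ is a Klein bottle $L\subset X$.

\begin{prop}\label{prop:enriques}
The torus $T$ is admissible. If $A\in H_2(\widetilde X)$ and $\pi_*A=\Sigma$, then $A\cdot T_u$ is odd.
\end{prop}

\begin{proof}
Condition (i) holds because $T$ lifts to the universal cover. For (ii), take a circle in the $x_2$-direction near $T_{1/8}$. It can be translated to the torus $\{w=0\}$ without meeting $\pm T_{1/8}$ or $\pm T_{3/8}$, since these lie over four points of the $(x_1,x_4)$-torus. The torus $\{w=0\}$ gives a sphere $C\subset\widetilde X$ disjoint from all $T_u$, and the circle contracts in $C$.

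Next, perturb $\widetilde\Sigma$ to the $\iota$-invariant torus $\{x_1=\frac14+\varepsilon\sin2\pi x_3,\ x_2=0\}$. This meets $T_{1/4}$ transversely in two points, which are exchanged by $\iota$. Thus $\Sigma\cdot L=1$ mod $2$. Since $\pi^{-1}(L)=T_{1/4}$, we obtain $A\cdot T_{1/4}=\pi_*A\cdot L=1$ mod $2$.
\end{proof}

\subsection{Prescribed fundamental groups}\label{subsec:general}

Let $G=\langle x_1,\dots,x_r\mid w_1,\dots,w_k\rangle$ with $r\geqslant1$. Let $F$ be a closed surface of genus $r$, with standard generators $\alpha_i,\beta_i$ of $\pi_1(F)$. The assignment $\alpha_i\mapsto x_i$, $\beta_i\mapsto1$ defines a surjection $\pi_1(F)\to G$. Its kernel is normally generated by the $l=r+k$ elements
\begin{equation}\label{eq:relators}
 \beta_1,\dots,\beta_r,\quad w_1(\alpha_1,\dots,\alpha_r),\dots,w_k(\alpha_1,\dots,\alpha_r).
\end{equation}
Let $\alpha$ and $\beta$ be the standard simple closed curves for $\alpha_1$ and $\beta_1$, which meet once. Let $F_1$ be a regular neighborhood of $\alpha\cup\beta$.

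Choose smooth loops $\gamma_0,\dots,\gamma_l:S^1\to F$ with the following properties.
\begin{itemize}
\item[(a)] The loop $\gamma_0$ is constant, and $\gamma_1,\dots,\gamma_l$ are freely homotopic to the elements \eqref{eq:relators}, in order.
\item[(b)] The loop $\gamma_1$ crosses $\alpha$ once, transversely, and the other loops miss $\alpha$.
\item[(c)] On some interval $I\subset S^1$ all the loops are constant, with values outside $F_1$.
\item[(d)] For $i\neq j$ and all $s$ we have $\gamma_i(s)\neq\gamma_j(s)$.
\end{itemize}
Property (b) can be arranged because the image of $\pi_1(F\setminus\alpha)$ contains all the standard generators other than $\beta_1$. Property (d) is general position.

Let $Y=S^1\times S^1\times F$, with circle coordinates $(s,t)$ and symplectic form $ds\wedge dt+\omega_F$. The tori $R_j=\{(s,t,\gamma_j(s))\}$ are disjoint, symplectic and of square zero. Let $X$ be the symplectic sum \cite{Go} of $Y$ with $l+1$ copies of the rational elliptic surface $E(1)$, in which $R_j$ is identified with a regular fiber of the $j$-th copy. The form on $Y$ is unchanged outside small neighborhoods of the $R_j$.

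The complement of a regular fiber in $E(1)$ is simply connected. Hence $\pi_1(X)$ is the quotient of $\pi_1(Y)$ by the images of the groups $\pi_1(R_j)$. The torus $R_0$ kills both circle factors, and the others then kill \eqref{eq:relators}. So $\pi_1(X)\cong G$. Moreover $\chi(X)+\sign(X)=4(l+1)\geqslant8$, so $b^+(X)\geqslant3$. The same bound then holds for every finite cover.

Fix $s_1$ in the interior of $I$ and put
\[
 P=\{s_1\}\times S^1\times F_1,\qquad T=\partial P,\qquad B=\{s_1\}\times S^1\times\beta.
\]
By (c) these miss the $R_j$, so they lie in $X$. The torus $T$ is Lagrangian. Both $\pi_1(T)$ and $\pi_1(B)$ map trivially to $G$. A $t$-circle near $T$ can be moved through $t$-circles, avoiding $T$ and the $R_j$, to the boundary of the neighborhood of $R_0$. There it contracts in the copy of $E(1)$. Thus $T$ is admissible.

By (b), the torus $S^1\times\{0\}\times\alpha\subset Y$ meets $R_1$ transversely in one point and misses the other $R_j$. Join it to a section of the corresponding $E(1)$. The result is a torus $\Sigma\subset X$ with
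\[
 \Sigma\cap T=\emptyset,\qquad \Sigma\cdot\Sigma=-1,\qquad \Sigma\cdot B=1,
\]
for a suitable orientation of $B$. An $s$-circle on $\Sigma$ is non-separating and is null-homotopic in $X$, so the class of $\Sigma$ is spherical.

Although $T$ bounds in $X$, its lifts need not bound. Let $\pi:\widetilde X\to X$ be the regular cover associated with a quotient $Q$ of $G$, finite or infinite. Take the basepoint on $B$, over $\alpha\cap\beta$. The lifts of $B$ are then tori $B_q$ indexed by $q\in Q$. Cutting $P$ along $B$ gives the product of a circle and a pair of pants. Its fundamental group is generated by the $t$-circle and two conjugates of $\beta_1$, so it lifts to $\widetilde X$. A path from one copy of $B$ to the other closes up to $\alpha$. So the lifts of $T$ can be labeled $T_q$, and oriented compatibly, in such a way that
\begin{equation}\label{eq:pants}
 T_q=B_q-B_{qx_1}\quad\text{in }H_2(\widetilde X).
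\end{equation}

\begin{prop}\label{prop:general}
Suppose that $G$ has a non-trivial finite quotient $Q$, and order the generators so that $x_1\neq1$ in $Q$. Let $X$, $T$, $\Sigma$ and $\widetilde X$ be as above. Then every $A\in H_2(\widetilde X)$ with $\pi_*A=\Sigma$ satisfies
\[
 \sum_{q\in Q}|A\cdot T_q|\geqslant2.
\]
Further, each $T_q$ is non-zero in $H_2(\widetilde X;\R)$.
\end{prop}

\begin{proof}
Put $u(q)=A\cdot B_q$. Then $\sum_qu(q)=\Sigma\cdot B=1$. If $u$ were constant on each coset $q\langle x_1\rangle$, this sum would be divisible by the order of $x_1$ in $Q$, which is at least two. So $u$ is non-constant on some coset. The integers $u(q)-u(qx_1)$ sum to zero over that coset and do not all vanish, so their absolute values sum to at least two. By \eqref{eq:pants} these integers are the $A\cdot T_q$.

Such a class $A$ exists because $\Sigma$ is spherical. Hence some $T_q$ is non-zero in real homology. The deck group permutes the $T_q$ transitively, so all of them are.
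\end{proof}

\subsection{Multiples of a class}

For infinite groups, the divisibility argument just given can be replaced by an isoperimetric inequality.

\begin{proof}[Proof of Theorem \ref{thm:multiples}]
Apply the construction of Subsection \ref{subsec:general} to the free group $G=\langle x_1,x_2\rangle$, with one addition. Let $\alpha'\subset F$ be the band sum of $\alpha$ with the standard curve for $\alpha_2$, along the standard arc. It meets $\beta$ only at $\alpha\cap\beta$. Its image $y_2\in G$ and the element $y_1=x_1$ form a free basis. Let $F_1'$ be a regular neighborhood of $\alpha'\cup\beta$, and require in (c) that the constant values also lie outside $F_1'$. For $s_2\neq s_1$ in the interior of $I$ put $T'=\{s_2\}\times S^1\times\partial F_1'$.

As before, $\mathbf T=T\cup T'$ is admissible. The torus $\{s_2\}\times S^1\times\beta$ is parallel to $B$ through the levels $s\in I$. So in any regular cover we have
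\begin{equation}\label{eq:pants2}
 T_q=B_q-B_{qy_1},\qquad T_q'=B_q-B_{qy_2}.
\end{equation}

Let $\sigma=2\Sigma+B$. Then $\sigma\cdot\sigma=0$ and $\sigma\cdot B=2$, and $\sigma$ is spherical because $H_2(G)=0$. Represent $\sigma$ by a connected embedded surface. Since $T$ and $T'$ are null-homologous, its intersections with them can be removed in pairs by adding tubes along arcs in $T$ and $T'$. Let $g_0$ be the genus of the resulting surface in $X\setminus\mathbf T$. Joining $d$ disjoint parallel copies by $d-1$ tubes shows that
\begin{equation}\label{eq:gup}
 g(d\sigma)\leqslant g_0d\quad\text{in }X_K\text{, for every knot }K.
\end{equation}

Now let $K$ be fibered of genus $n$. Let $S\subset X_K$ be a normally immersed sphere in the class $d\sigma$ with $p$ positive double points, and let $\widehat A$ be the class of a lift to the universal cover. The function $u(g)=\widehat A\cdot B_g$ on $G$ has finite support, and its values sum to $2d$. The Cayley graph of $G$ with respect to $y_1,y_2$ is a 4-valent tree. A finite set $V$ of its vertices spans at most $|V|$ edges, so at least $2|V|$ edges leave $V$. Applying this to the sets $\{|u|\geqslant i\}$ and summing over $i\geqslant1$ gives
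\begin{equation}\label{eq:iso}
 \sum_{g\in G}\bigl(|u(g)-u(gy_1)|+|u(g)-u(gy_2)|\bigr)\;\geqslant\;2\sum_{g\in G}|u(g)|\;\geqslant\;4d.
\end{equation}

Only finitely many $g$ contribute to the left side. Since $G$ is residually finite, there is a finite quotient $Q$ in which these elements remain distinct. Let $A$ be the image of $\widehat A$ in the corresponding cover. By \eqref{eq:pants2}, $A\cdot T_q$ is the sum of $u(g)-u(gy_1)$ over all $g$ mapping to $q$, and at most one term is non-zero. The same holds for $T'_q$ and $y_2$. So the left side of \eqref{eq:iso} equals $\sum_q(|A\cdot T_q|+|A\cdot T'_q|)$.

A non-zero function of finite support is invariant under neither $y_1$ nor $y_2$. Hence $A$ pairs non-trivially with some $T_q$ and with some $T'_q$. By transitivity of the deck group, all these tori are non-zero in real homology. Theorem \ref{thm:ineq} therefore applies and gives $p\geqslant4nd$. In view of \eqref{eq:gup}, it suffices to take $W=X_K$ with $4n\geqslant Ng_0+1$.
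\end{proof}

\section{An inequality for positive double points}\label{sec:ineq}

In this section we prove Theorem \ref{thm:ineq}, and we keep its notation. The point is that $\widetilde X_K$ has many symplectic forms, and we may choose one adapted to the given sphere.

\subsection{Symplectic forms on the cover}

Let $\omega$ and $\kappa_{\widetilde X}$ be the pullbacks to $\widetilde X$ of the symplectic form and the canonical class of $X$.

\begin{prop}\label{prop:forms}
Let $\eta\in H^2(\widetilde X;\R)$ satisfy $\eta\cdot T_j\neq0$ for all $j$, and orient each $T_j$ so that $\eta\cdot T_j>0$. Then $\widetilde X_K$ has a symplectic form, compatible with its orientation, whose canonical class is
\[
 \kappa_\eta=\kappa_{\widetilde X}+2n\sum_jT_j.
\]
\end{prop}

\begin{proof}
We first make the tori symplectic, as in \cite[Lemma 1.6]{Go}. Choose a closed 2-form representing $\eta$. On each $T_j$ it differs from a positive area form by an exact form. Extend primitives of these exact forms to $\widetilde X$ with disjoint supports. Subtracting their differentials gives a representative $\eta_1$ of $\eta$ which restricts to a positive area form on every $T_j$. For small $\varepsilon>0$ the form $\omega+\varepsilon\eta_1$ is symplectic with canonical class $\kappa_{\widetilde X}$. Since $\omega$ vanishes on the $T_j$, they are symplectic for the new form, with the chosen orientations.

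Let $M_K$ be the zero surgery on $K$. It fibers over the circle with fiber genus $n$, and the core $\mu$ of the surgery torus is a section. Thurston's construction gives symplectic forms on $S^1\times M_K$ for which the fiber surfaces and the torus $S^1\times\mu$ are symplectic. The orientations of the fiber and of this torus can be prescribed independently, and the area of the torus can be adjusted by scaling. As in \cite{FS2}, knot surgery along $T_j$ is the fiber sum with $S^1\times M_K$ along $S^1\times\mu$. So Gompf's theorem \cite[Theorem 1.4]{Go} gives a symplectic form on $\widetilde X_K$.

It remains to compute its canonical class. On $\partial\nu T_j$, trivialize the tangent bundle as a complex bundle by the vector field along the first circle factor and the radial vector field. Outside the $\nu T_j$, the canonical bundles of $\widetilde X$ and $\widetilde X_K$ agree, compatibly with these trivializations. So $\kappa_\eta-\kappa_{\widetilde X}$ is a sum of differences of relative classes, the $j$-th of which lies in
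\[
 H^2(S^1\times E_K,\partial)\cong H_2(S^1\times E_K)=\Z\cdot T_j.
\]
Such a class is determined by its value on a fiber surface $\Phi\subset E_K$, oriented so that $\Phi\cdot T_j=1$. This surface is symplectic, and the first circle factor trivializes its normal bundle. So the relative canonical class takes the value $-\chi(\Phi)=2n-1$. The corresponding value for $\nu T_j$ is $-\chi(D^2)=-1$. The difference is $2n$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Each $T_j$ is non-zero in real homology, so there is a class $\xi\in H^2(\widetilde X;\R)$ pairing non-trivially with all of them. Let $\eta=A+\delta\xi$ with $\delta>0$ small. Then $\eta\cdot T_j\neq0$ for all $j$, and it has the sign of $A\cdot T_j$ whenever the latter is non-zero. With the orientations determined by $\eta$ we thus have $A\cdot T_j\geqslant0$. Apply Proposition \ref{prop:forms} to $\eta$ and to $-\eta$. The two canonical classes satisfy
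\[
 \kappa_{\pm\eta}\cdot A=\kappa_X\cdot\sigma\pm2n\sum_j|A\cdot T_j|.
\]
One of these numbers has absolute value $|\kappa_X\cdot\sigma|+2n\sum_j|A\cdot T_j|$. Lemma \ref{lem:lift}, applied to the covering $\widetilde X_K\to X_K$ and that symplectic form, gives \eqref{eq:ineq}.
\end{proof}

\section{Locally flat spheres}\label{sec:top}

Surfaces in this section are locally flat. We use topological transversality and normal bundles \cite[Chapter 9]{FQ}. We write $\lambda$ and $\mu$ for Wall's intersection and self-intersection numbers. Finite groups are good in the sense of Freedman, so the sphere embedding theorem takes the following form \cite[Section 5.1]{FQ}, \cite{DET}.

\begin{theorem}\label{thm:set}
Let $M$ be a connected 4-manifold with finite fundamental group. Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be framed immersed spheres in $M$ with $\lambda(a_i,a_j)=0$, $\mu(a_i)=0$ and $\lambda(a_i,b_j)=\delta_{ij}$. Then the $a_i$ are homotopic to disjoint framed embedded spheres which have geometrically dual immersed spheres.
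\end{theorem}

\subsection{Spheres in homotopy Enriques surfaces}

\begin{proof}[Proof of Theorem \ref{thm:enriques}]
We use the notation of Subsection \ref{subsec:enriques}. Let $K$ be fibered of genus $n$, let $W=X_K$, and let $\sigma$ be the class of the smooth torus $\Sigma\subset W$. By Proposition \ref{prop:enriques}, each of the two lifts of $T$ pairs oddly with every class projecting to $\sigma$. So Theorem \ref{thm:ineq} applies and gives $c^+(\sigma)\geqslant2n$.

Closed oriented 4-manifolds with fundamental group $\Z/2$ are classified up to homeomorphism by the intersection form, the $w_2$-type and the Kirby--Siebenmann invariant \cite[Theorem C]{HK2}. The first two are homotopy invariants, and $W$ and $X$ are smooth. By Lemma \ref{lem:htpy}, $W$ is homeomorphic to $X$.

It remains to find the sphere. Identify $\pi_2(W)$ with $H_2(\widetilde X)$, so that $\lambda(a,b)=a\cdot b+(a\cdot\iota b)\iota$. Let $\tau$ be the class of $T_{1/4}$. Then $\tau\cdot\tau=0$ and $\iota\tau=-\tau$. Also $\pi_*\tau=0$, since this class comes from $H_2(L)=0$.

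Choose $A$ with $\pi_*A=\sigma$. The class $\tau$ pairs oddly with $A$, and its pairing with the image of the torus $\{x_2=x_3=\frac14\}$ is $\pm2$. So there is a class $U$ with $U\cdot\tau=1$. Adding $U-\iota U$ to $A$ preserves $\pi_*A$ and increases $A\cdot\tau$ by two, so we may assume $A\cdot\tau=1$. The form of $\widetilde X$ is even, so after adding a multiple of $\tau$ we may also assume $A\cdot A=0$. Since $A+\iota A=\widetilde\Sigma$ and $A\cdot\widetilde\Sigma=\sigma\cdot\sigma=0$, it follows that $\lambda(A,A)=0$.

The sphere $C$ from the proof of Proposition \ref{prop:enriques} meets $\widetilde\Sigma$ transversely once. Orient it so that $C\cdot\widetilde\Sigma=1$ and put $D=C+(C\cdot\iota A)\tau$. Using $\tau\cdot\iota A=-1$, we find $D\cdot\iota A=0$ and $D\cdot A=1$. Thus $\lambda(A,D)=1$.

Both $A$ and $D$ have even square, so after adding local double points they are represented by framed immersions. Then $2\mu(A)=\lambda(A,A)=0$ in $\Z[\Z/2]$, so $\mu(A)=0$. By Theorem \ref{thm:set}, $A$ is represented by an embedded sphere in $W$, and its homology class is $\sigma$.
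\end{proof}

\subsection{Blowing down to a double point}

Blowing up a negative double point with $\CPb$ produces a surface that meets the exceptional sphere in two points of opposite signs. Reversing orientation, the same is true for a positive double point and $\CP$. In both cases the homology class of the surface is unchanged, and the fundamental group of its complement is replaced by a quotient. For simple spheres this operation can be reversed.

\begin{prop}\label{prop:blowdown}
Let $V$ be a closed simply connected 4-manifold and $0\neq\sigma\in H_2(V)$. Let $Z$ be $V\#\CP$ (resp. $V\#\CPb$), and let $S\subset Z$ be a simple normally immersed sphere in the class $(\sigma,0)$. Then $\sigma$ is represented in $V$ by a simple normally immersed sphere with one more positive (resp. negative) double point than $S$, and equally many of the other sign.
\end{prop}

\begin{proof}
Let $d$ be the divisibility of $\sigma$, so that $\pi_1(Z\setminus S)\cong\Z/d$. Let $E$ be the exceptional sphere, made transverse to $S$. We have $E\cdot S=0$. The aim is to replace $E$ by a sphere meeting $S$ in exactly two points.

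{\em Step 1: the complement of $S\cup E$.} Put $M=Z\setminus(S\cup E)$. Since $Z\setminus E$ is simply connected, $\pi_1(M)$ is generated by finitely many meridians of $S$. A finger move of $E$ through $S$ is an isotopy of $E$ in $Z$, and it adds to $\pi_1(M)$ the relation that chosen meridians of $E$ and $S$ commute. After finitely many such moves, at least one, a meridian of $E$ is central. The quotient by this meridian is cyclic, so $\pi_1(M)$ is abelian. It is therefore the cokernel of the map $H_2(Z)\to\Z^2$, $v\mapsto(v\cdot S,v\cdot E)$. We conclude that
\begin{equation}\label{eq:pi1}
 \pi_1(M)\to\pi_1(Z\setminus S)\cong\Z/d\ \text{ is an isomorphism.}
\end{equation}

{\em Step 2: stable Whitney moves.} Suppose $S\cap E$ has more than two points. Choose two of opposite signs and an immersed Whitney disk $\Delta$ for them. Let $e(\Delta)$ be its framing defect, and let $\Delta\cdot S$ and $\Delta\cdot E$ count interior intersections. Sliding the arc $\partial\Delta\cap E$ across a third point of $S\cap E$ changes $\Delta\cdot S$ by one and preserves the other two numbers. So we may assume that the sum of the three numbers is even. A boundary twist changes $e(\Delta)$ and one of the intersection numbers by one each. Hence we can arrange that $\Delta\cdot S=\Delta\cdot E=0$ and that $e(\Delta)$ is even.

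Remove a collar from $\Delta$, and remove the intersections with $S\cup E$ in pairs by tubes. This gives a surface in $M$. By \eqref{eq:pi1}, its boundary is null-homotopic in $M$. Every class in $H_2(M)$ is spherical because $H_2(\Z/d)=0$, so we can choose the null-homotopy to be homologous to this surface relative to the boundary. Restoring the collar gives an immersed Whitney disk with interior in $M$. It is homotopic to $\Delta$ in $Z$ relative to the collar, so its framing defect is even. Interior twists make the defect zero.

Now form a connected sum with $S^2\times S^2$ at a point of $M$. Tube the disk into $S^2\times{\rm pt}$, and remove its double points by tubing into parallel copies of ${\rm pt}\times S^2$. We obtain a framed embedded Whitney disk with interior disjoint from $S\cup E$, and we use it to move $E$. The disk has a geometrically dual sphere disjoint from $S\cup E$. So removing the disk does not change the fundamental group of the complement, and \eqref{eq:pi1} persists after the move.

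Repeating this, we obtain an embedded sphere $E'\subset Z_k=Z\#k(S^2\times S^2)$ which is homologous to $E$ and meets $S$ in exactly two points. The sphere $S$ has not moved. The inclusion of $M'=Z_k\setminus(S\cup E')$ in $N=Z_k\setminus S$ is an isomorphism on $\pi_1\cong\Z/d$.

{\em Step 3: removing the stabilizations.} Let $a_i,b_i\in\pi_2(N)$ be the factor spheres of the $k$ summands. The annulus $E'\setminus S$ carries a meridian of $S$, so its preimage in the universal cover $\widetilde N$ is connected. By the Thom isomorphism there is an exact sequence
\[
 H_2(\widetilde M')\longrightarrow H_2(\widetilde N)\longrightarrow\Z,
\]
where the second map is the intersection number with that preimage. Its values on $a_i$ and $b_i$ are $a_i\cdot E'=0$ and $b_i\cdot E'=0$. So these classes come from $\pi_2(M')$. Since the fundamental groups agree, $\lambda$, $\mu$ and framings may be computed in either $M'$ or $N$. By Theorem \ref{thm:set}, the $a_i$ are represented by disjoint framed embedded spheres in $M'$ with geometric duals in $M'$.

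Surgery on these spheres produces a manifold $Z'$ containing $S$ and $E'$. Because of the dual spheres, $Z'$ is simply connected and $\pi_1(Z'\setminus(S\cup E'))\cong\Z/d$. There is an isometry $H_2(Z')\cong H_2(Z)$ taking $S$ to $(\sigma,0)$ and $E'$ to $E$. The Kirby--Siebenmann invariant is unchanged, as it is a bordism invariant.

{\em Step 4: blowing down.} A tubular neighborhood of $E'$ has boundary $S^3$ and meets $S$ in two oppositely oriented fibers. Replace it by a 4-ball containing the cone on the resulting Hopf link. This gives a sphere in a closed simply connected manifold $V'$, with one new double point whose sign is $E\cdot E$. Its complement is homotopy equivalent to $Z'\setminus(S\cup E')$, so it is simple. There is an isometry $H_2(V')\cong H_2(V)$ taking its class to $\sigma$, and the Kirby--Siebenmann invariants agree. By \cite[Theorem 10.1]{FQ}, the isometry is induced by a homeomorphism.
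\end{proof}

\subsection{Spheres in simply connected manifolds}

We need two known results. Let $Z$ be closed and simply connected, and let $\sigma=d\sigma_0$ with $\sigma_0$ primitive. For $0\leqslant j<d$ consider the inequality
\begin{equation}\label{eq:sig}
 \bigl|\sign(Z)-2j(d-j)\,\sigma_0\cdot\sigma_0\bigr|\;\leqslant\;b_2(Z)+2g.
\end{equation}
First, if $\sigma$ is not characteristic, then it is represented by a simple embedded sphere if and only if \eqref{eq:sig} holds with $g=0$ for all $j$ \cite{LW1,LW2,HK1}. Second, any embedded surface of genus $g$ representing $\sigma$ satisfies \eqref{eq:sig} whenever the denominator of $j/d$ in lowest terms is a prime power; see \cite{Ro}, and \cite{LW1} for the locally flat setting. Note that \eqref{eq:sig} is equivalent to
\[
 -b^-(Z)-g\;\leqslant\;j(d-j)\,\sigma_0\cdot\sigma_0\;\leqslant\;b^+(Z)+g.
\]
The case $j=\lfloor d/2\rfloor$, in which the middle term is $\nu$, implies all the others.

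\begin{proof}[Proof of Theorem \ref{thm:top}]
Put $Z=W\#p\,\CP\#q\,\CPb$. A simple sphere in $W$ as in the statement exists if and only if $(\sigma,0)$ is represented by a simple embedded sphere in $Z$. One direction follows by blowing up, and the other by $p+q$ applications of Proposition \ref{prop:blowdown}. Since $p+q>0$, the class $(\sigma,0)$ is not characteristic. So the first result above gives exactly the condition \eqref{eq:top}.

Taking $q$ large, we obtain $c^+_{\rm top}(\sigma)\leqslant\max\{0,\nu-b^+(W)\}$. For $d=1$ the right side is zero and we are done. If $d$ is even or a prime power, then $\lfloor d/2\rfloor/d$ has prime power denominator, so the second result applies. Applied in $Z$ to the blow-up of an arbitrary normally immersed sphere, it gives $c^+_{\rm top}(\sigma)\geqslant\nu-b^+(W)$. Applied in $W$, it gives $g_{\rm top}(\sigma)\geqslant\nu-b^+(W)$.
\end{proof}

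\end{document}
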